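\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newcommand{\Prf}{\noindent{\bf Proof}.\quad }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Co--Transitive caps and caps with constant chord--number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $r\geq 2$, $q$ is a power of a prime $p$, and a {\em cap} is a set $\bar K$ of $k\geq 2$ points of $PG(r,q)$ meeting every line in at most two points. A line containing two points of $\bar K$ is a {\em chord}. We write $\bar G$ for the full stabilizer of $\bar K$ in $P\Gamma L(r+1,q)$. The cap is {\em transitive} if it is an orbit of $\bar G$, and {\em co--transitive} if its complement is an orbit of $\bar G$. We call it {\em uniform} if all points outside $\bar K$ lie on the same number $c$ of chords, the {\em chord--number}. A co--transitive cap is clearly uniform.

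Our first theorem determines the co--transitive caps, with no assumption about the action on the cap itself.

\begin{theorem}\label{A}
A cap is co--transitive if and only if it is one of the following:
\begin{enumerate}
\item an elliptic quadric in $PG(3,q)$, for any $q$;
\item a Suzuki--Tits ovoid in $PG(3,2^h)$, $h\geq 3$ odd;
\item a regular hyperoval (a conic with its nucleus) in $PG(2,2^h)$;
\item the Coxeter $11$--cap in $PG(4,3)$;
\item the complement of a hyperplane in $PG(r,2)$.
\end{enumerate}
All of these are transitive, except the regular hyperovals with $h\geq 3$.
\end{theorem}

The second theorem has no hypothesis on the group at all. Its new content is that {\em there is no uniform $430$--cap in $PG(6,4)$}.

\begin{theorem}\label{B}
A cap is uniform if and only if it is one of the following:
\begin{enumerate}
\item an ovoid in $PG(3,q)$;
\item a hyperoval in $PG(2,2^h)$;
\item the complement of a hyperplane in $PG(r,2)$;
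\item the Coxeter $11$--cap in $PG(4,3)$ or the Hill $56$--cap in $PG(5,3)$;
\item a $78$--cap in $PG(5,4)$ meeting every hyperplane in $14$ or $22$ points.
\end{enumerate}
\end{theorem}

Here an {\em ovoid} is a $(q^2+1)$--cap meeting each plane in $1$ or $q+1$ points, and a {\em hyperoval} is a $(q+2)$--cap of the plane. Each case occurs, so the parameters of uniform caps are now known exactly. If we keep transitivity and weaken co--transitivity to uniformity, the caps can again be named.

\begin{theorem}\label{C}
A cap is transitive and uniform if and only if it is one of the transitive caps of Theorem \ref{A}, the Lunelli--Sce hyperoval in $PG(2,16)$, the Hill $56$--cap in $PG(5,3)$, or the Hill $78$--cap in $PG(5,4)$.
\end{theorem}

The starting point for this work is the theorem of Cossidente and King \cite{CoK}. Using Liebeck's classification of the affine groups of rank three \cite{L}, they showed that a cap which is both transitive and co--transitive is either one of the transitive caps of Theorem \ref{A} or a union of Singer orbits whose group is one--dimensional semilinear. They left the second alternative open. Theorem \ref{A} shows that it yields no further caps, and removes the hypothesis of transitivity. It also makes one correction: in \cite{CoK} the elliptic quadric is listed for odd $q$ only when $q$ is a square, and this restriction should be deleted.

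Uniform caps correspond to two--weight codes with dual distance at least four, and to linear representations of partial quadrangles. Calderbank, Tzanakis, Wolfskill and others reduced their possible parameters to a short list (Result \ref{list}). Examples are known for every entry but one, the $430$--cap, whose possible existence goes back to Hill \cite{H2}. Bamberg \cite{Bam} showed that such a cap cannot have the Hill $78$--cap as a hyperplane section. To our knowledge the existence question has remained open; see \cite[Section 7.1]{BVM}. We settle it by adapting the rank argument of Croot, Lev and Pach \cite{CLP}, which Ellenberg and Gijswijt \cite{EG} applied to affine caps.

Theorem \ref{B} stops short of a classification up to collineation. We do not classify hyperovals or ovoids in even characteristic, and we identify a cap in case 5 with Hill's only when it has an automorphism of order $13$.

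We first recall the link between chords and hyperplanes, which is well known (see \cite{Cal}, \cite{CaK}). Let $V=V(r+1,q)$, let $K$ be the set of the $k(q-1)$ non--zero vectors representing points of $\bar K$, and let $f$ and $\delta$ be the characteristic functions of $K$ and $\{0\}$. For a complex function $g$ on $V$ and an additive character $\chi$ put $\hat g(\chi)=\sum_{x\in V}g(x)\chi(x)$. A non--trivial $\chi$ is trivial on exactly one $GF(q)$--hyperplane $H$, and summing over one point of $\bar K$ at a time gives
\begin{equation}\label{fourier}
\hat f(\chi)=q\,|\bar K\cap H|-k .
\end{equation}

\begin{lemma}\label{two}
A cap is uniform if and only if its intersections with hyperplanes have exactly two sizes. A uniform cap spans $PG(r,q)$.
\end{lemma}

\Prf The convolution $(f*f)(v)$ counts the pairs $(x,y)\in K^2$ with $x+y=v$. It is $k(q-1)$ for $v=0$, it is $q-2$ for $v\in K$, and otherwise it is twice the number of chords through $\langle v\rangle$. So if $\bar K$ is uniform then each number $\theta$ in (\ref{fourier}) satisfies
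$$\theta^2=(q-2-2c)\theta+k(q-1)-2c.$$
These numbers are not all equal, because $f$ is not constant on $V\setminus\{0\}$. Conversely, if they take two values $\theta_1,\theta_2$, then the transform of $f*f-(\theta_1+\theta_2)f+\theta_1\theta_2\delta$ vanishes at every non--trivial character. This function is therefore constant, and $\bar K$ is uniform. Finally $k\geq2$ gives $c>0$, so a uniform cap spans.
\qed

We can therefore use the following result in place of the classification of rank three groups. Calderbank reduced it to Diophantine equations, whose solution was completed by Tzanakis and Wolfskill.

\begin{result}[\cite{Cal}, \cite{TW}; see {\cite[Section 7.1]{BVM}}]\label{list}
Let $\bar K$ be a cap spanning $PG(r,q)$ whose intersections with hyperplanes have exactly two sizes. Then $\bar K$ is the complement of a hyperplane in $PG(r,2)$, an ovoid or a hyperoval, or its parameters are in the following table, where $m=|PG(r,q)\setminus\bar K|$.
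\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$r$&$q$&$k$&intersection sizes&$c$&$m$\\ \hline
$4$&$3$&$11$&$2,\ 5$&$1$&$110$\\ \hline
$5$&$3$&$56$&$11,\ 20$&$10$&$308$\\ \hline
$5$&$4$&$78$&$14,\ 22$&$7$&$1287$\\ \hline
$6$&$4$&$430$&$78,\ 110$&$55$&$5031$\\ \hline
\end{tabular}
\end{center}
\end{result}

Our treatment of the last three rows rests on the next lemma. It is an instance of the familiar connection between divisibility of weights and products of codewords (compare Ward \cite{W}).

\begin{lemma}\label{sum}
Let $\bar K$ belong to one of the last three rows of the table, and let $\phi_1,\dots,\phi_j$ be additive maps from $V$ to a finite field $E$ of characteristic $p$. Then
$$\sum_{x\in K}\phi_1(x)\cdots\phi_j(x)=0$$
in each of the following cases: $k=56$ and $j=4$; $k=78$ and $1\leq j\leq4$; $k=430$ and $1\leq j\leq 6$.
\end{lemma}

\Prf Put $(a,t)=(4,3)$, $(10,5)$, $(10,7)$ respectively. By (\ref{fourier}) the values of $\hat f$, including the value $|K|$ at the trivial character, are respectively
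$$\{112,4,-23\},\qquad\{234,10,-22\},\qquad\{1290,10,-118\}.$$
So for $g=f-a\delta$ every value of $\hat g$ is divisible by $p^t$. If $U$ is a $GF(p)$--subspace of $V$ of codimension $i\leq t-1$, then for any $v\in V$
$$\sum_{x\in v+U}g(x)=p^{-i}\sum_{\chi|_U=1}\hat g(\chi)\chi(-v).$$
This rational integer is $p$ times an algebraic integer, so it is divisible by $p$. Consequently $\sum_{x\in K}F(x)=\sum_{x\in V}g(x)F(x)=0$ for every $F:V\to E$ which vanishes at $0$ and is a function of at most $t-1$ linear forms over $GF(p)$.

Each $\phi_i$ is an $E$--linear combination of such forms, so we may assume that it is one. This finishes the proof when $p=2$. When $p=3$, the identity $\phi\psi=(\phi+\psi)^2-(\phi-\psi)^2$ writes a product of four forms as a linear combination of products of two squares of forms, and here $t-1=2$.
\qed

We now go through the possibilities in Result \ref{list}, deciding in each case which caps are co--transitive and which are transitive.

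\section{The infinite classes}

All the caps in this section are uniform, by Lemma \ref{two}.

\subsection{The complement of a hyperplane}

The stabilizer of a hyperplane of $PG(r,2)$ has two orbits on points, so this cap is transitive and co--transitive.

\subsection{The ovoids}

For $q=2$ an ovoid consists of five points, no four coplanar, and is an elliptic quadric. For larger $q$ we use the following.

\begin{result}\label{ovoid}
For $q$ odd, every ovoid of $PG(3,q)$ is an elliptic quadric {\rm(Barlotti \cite{Bar}, Panella \cite{Pan})}. For $q>2$ even, a transitive ovoid of $PG(3,q)$ is an elliptic quadric or a Suzuki--Tits ovoid {\rm(Bagchi and Sastry \cite{BS})}.
\end{result}

\begin{lemma}\label{ovoids}
For an ovoid $\bar K$ the following are equivalent: it is co--transitive; it is transitive; it is an elliptic quadric or a Suzuki--Tits ovoid.
\end{lemma}

\Prf The group $Sz(q)$ has two orbits on points, the Suzuki--Tits ovoid and its complement (see \cite{Ti}, \cite{CoK}). An elliptic quadric is given by $Q(s,t,x)=st+x^{q+1}$ on $GF(q)^2\oplus GF(q^2)$. By Witt's theorem the isometries of $Q$ are transitive on the non--zero vectors with any given value of $Q$. The map $(s,t,x)\mapsto(b^{q+1}s,t,bx)$ multiplies $Q$ by $b^{q+1}$, which can be any element of $GF(q)^*$. Thus the quadric is transitive and co--transitive for every $q$.

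By Result \ref{ovoid} it remains to show that a co--transitive ovoid with $q$ even is transitive. Let $\bar G$ have $n$ orbits on $\bar K$. Then it has $n+1$ orbits on points, and hence $n+1$ orbits on planes \cite[Section 2.3]{Dem}. Each point of $\bar K$ is on exactly one tangent plane, so the tangent planes account for $n$ orbits and the $q(q^2+1)$ secant planes form a single orbit. An orbit of length $u$ in $\bar K$ therefore meets all secant planes in the same number $e$ of points, and counting incidences gives $u(q^2+q)=eq(q^2+1)$. Since $q+1$ and $q^2+1$ are coprime, $u=q^2+1$.
\qed

\subsection{The hyperovals}

Here $q=2^h$. The transitive hyperovals are known.

\begin{result}\label{kor}
For $q\leq 8$ every hyperoval of $PG(2,q)$ is regular {\rm\cite{Hir}}. The transitive hyperovals are those of $PG(2,2)$ and $PG(2,4)$ and the Lunelli--Sce hyperoval of $PG(2,16)$, which is not regular {\rm(Korchm\'aros \cite{Ko})}.
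\end{result}

For the co--transitive ones we need the following consequences of the classical subgroup lists.

\begin{result}\label{sub}
Let $q=2^h$.

{\rm(a) (Hartley \cite{Har})} A proper subgroup of $PSL(3,q)$ fixes a point or a line, or has order dividing one of the following: $6(q-1)^2$; $3(q^2+q+1)$; $360$; $|PGL(3,2^e)|$ with $e\mid h$, $e<h$; $|PGU(3,2^e)|=2^{3e}(2^{2e}-1)(2^{3e}+1)$ with $2e\mid h$.

{\rm(b) (Dickson \cite{Di})} A subgroup of $PGL(2,q)$ has order dividing $q(q-1)$ or $2(q+1)$, or is isomorphic to $PGL(2,2^e)$ with $e\mid h$.
\end{result}

\begin{lemma}\label{hyper}
A hyperoval is co--transitive if and only if it is regular.
\end{lemma}

\Prf The group of the conic $X_1^2=X_0X_2$ is transitive on the lines through the nucleus $(0,1,0)$. One of these lines is $X_0=0$, and the matrices ${\rm diag}(1,\lambda,\lambda^2)$ preserve the conic and permute transitively the $q-1$ points of this line outside the hyperoval. So a regular hyperoval is co--transitive.

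Now let $\bar K$ be a co--transitive hyperoval. By Result \ref{kor} we may assume $h\geq4$. Put $S=\bar G\cap PSL(3,q)$, a normal subgroup of $\bar G$ of index dividing $3h$. There are $q^2-1$ points outside $\bar K$, so $q^2-1$ divides $3h|S|$. As $q-1>3h$, the odd part of $|S|$ exceeds $q+1$.

By Zsigmondy's theorem there is a prime $\ell$ modulo which $2$ has order $2h$. Then $\ell\mid q+1$ and $\ell>2h\geq8$, so $S$ has an element $g$ of order $\ell$. We may identify $V$ with $GF(q)\oplus GF(q^2)$ so that $g$ is $(t,x)\mapsto(t,\zeta x)$, with $\zeta$ of order $\ell$. Thus $g$ fixes just one point $N=\langle(1,0)\rangle$ and just one line. Since $q+2\equiv1\pmod\ell$, we have $N\in\bar K$.

The prime $\ell$ divides none of the numbers in Result \ref{sub}(a). This is clear for the first three. For the fourth it holds because $3e<2h$. For the fifth it holds because $2h$ is a multiple of $4e$ and so does not divide $6e$. Since $S$ is intransitive on points it is a proper subgroup, and so it fixes a point or a line. That point or line is the only one fixed by $S$, so it is fixed by $\bar G$. Every line contains some but not all of the points outside $\bar K$, so $\bar G$ fixes no line. Hence $\bar G$ fixes $N$.

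An element of $S$ fixing all lines through $N$ fixes $\bar K$ pointwise and is the identity. So the action on these lines embeds $S$ in $PGL(2,q)$. As $\ell$ divides $|S|$ and the odd part of $|S|$ exceeds $q+1$, Result \ref{sub}(b) shows that the image is all of $PGL(2,q)$. Therefore $g$ lies in a cyclic group $T\leq S$ of order $q+1$ which is transitive on the lines through $N$, and so on $\bar K\setminus\{N\}$. The centralizer of $g$ in $PGL(3,q)$ is the cyclic group of maps $(t,x)\mapsto(t,bx)$, $b\in GF(q^2)^*$, so $T$ is given by $b^{q+1}=1$. The orbits of $T$ are $\{N\}$, the line $t=0$, and the conics $x^{q+1}=\gamma t^2$, $\gamma\in GF(q)^*$, each with nucleus $N$. Thus $\bar K$ is regular.
\qed

\section{The exceptional classes}

We take the rows of the table from the bottom up.

\subsection{The case $k=430$}

\begin{lemma}\label{no430}
There is no $430$--cap in $PG(6,4)$ meeting every hyperplane in $78$ or $110$ points.
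\end{lemma}

\Prf Suppose that $\bar K$ is such a cap, and regard $f$ as a function from $V=GF(4)^7$ to $GF(4)$. For subsets $I,J$ of $\{1,\dots,7\}$, not necessarily disjoint, write
$$x_{I,J}=\prod_{i\in I}x_i\prod_{j\in J}x_j^2 .$$
We say that this monomial has {\em weight} $|I|+|J|$ and {\em degree} $|I|+2|J|$. A monomial of weight $w$ is a product of $w$ additive maps. So $\sum_{z\in K}z_{I,J}=0$ whenever the weight is at most $6$, by Lemma \ref{sum} for positive weight, and because $|K|=1290$ is even for weight zero. Now
$$f(x)=\sum_{z\in K}\ \prod_{i=1}^7\bigl(1+(x_i+z_i)(x_i^2+z_i^2)\bigr),$$
since the product is $1$ if $x=z$ and $0$ otherwise. Each term in the expansion of the product is a monomial in $x$ times a monomial in $z$, of total weight at most $14$. If the monomial in $x$ has weight at least $8$, the term vanishes on summing over $z$. Hence $f$ is a linear combination of monomials of weight at most $7$.

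The sum $\sum_{\lambda\in GF(4)^*}\lambda^n$ is $1$ if $3\mid n$ and $0$ otherwise. Since $f(x)=\sum_{\lambda\in GF(4)^*}f(\lambda x)$, we may assume that all the monomials in $f$ have degree divisible by $3$. Define
$$M(x,y)=\sum_{\lambda\in GF(4)^*}\lambda f(x+\lambda y).$$
Choose vectors $v_1,\dots,v_{430}$ representing the points of $\bar K$. If $i\neq j$ then each $v_i+\lambda v_j$ represents a third point on a chord, so $M(v_i,v_j)=0$. Also $M(v_i,v_i)$ is the sum of the two elements $\lambda\neq0,1$, which is $1$. Thus $(M(v_i,v_j))$ is the identity matrix, of rank $430$.

On the other hand, as squaring is additive, $f(x+\lambda y)$ is a linear combination of terms
$$\lambda^{|I'|+2|J'|}\,x_{I,J}\,y_{I',J'}$$
of total weight at most $7$ and total degree divisible by $3$. Such a term survives in $M(x,y)$ only if $y_{I',J'}$ has degree $2$ modulo $3$, and then $x_{I,J}$ has degree $1$ modulo $3$. Moreover one of the two monomials has weight at most $3$. The monomials of weight at most $3$ and degree $1$ modulo $3$ are those with
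$$(|I|,|J|)=(1,0),\ (0,2),\ (2,1),$$
and there are $7+21+147=175$ of them. Those of degree $2$ modulo $3$ are obtained by interchanging $I$ and $J$, so there are $175$ of these too. Collecting each term under a factor of weight at most $3$, we write $M(x,y)$ as a sum of at most $350$ products $F(x)F'(y)$. Each such product gives a matrix of rank at most one. So $(M(v_i,v_j))$ has rank at most $350$, a contradiction.
\qed

\subsection{The case $k=78$}

Hill \cite{H2} constructed a cap with these parameters which is invariant under a Singer subgroup of order $13$ (see also \cite{CaK}); this is the {\em Hill $78$--cap}. In the next two lemmas $\bar K$ is any $78$--cap of $PG(5,4)$ meeting every hyperplane in $14$ or $22$ points. Note that a collineation of order $11$ or $13$ is induced by a linear map of the same order.

\begin{lemma}\label{eleven}
The group $\bar G$ has no element of order $11$. Hence $\bar K$ is not co--transitive.
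\end{lemma}

\Prf Suppose there is such an element. As $4$ has order $5$ modulo $11$, we may take $V=GF(4)\oplus GF(4^5)$, with the element acting as $(t,x)\mapsto(t,\zeta x)$ for some $\zeta$ of order $11$. It fixes no point of the hyperplane $t=0$, which must therefore contain $22$ points of $\bar K$. So the set of $x$ with $(0,x)\in K$ is the union of two distinct cosets of the group of $33$rd roots of unity, with representatives $x_1,x_2$ say. Lemma \ref{sum} applies to both terms of $(1+t^3)x^{33}=x\cdot x^{32}+t\cdot t^2\cdot x\cdot x^{32}$, and gives
$$0=\sum_{(t,x)\in K}(1+t^3)x^{33}=x_1^{33}+x_2^{33}.$$
Thus the two cosets coincide, a contradiction. The last statement follows since $11$ divides $m=1287$.
\qed

\begin{lemma}\label{thirteen}
The following are equivalent: $\bar K$ is transitive; $\bar G$ has an element of order $13$; $\bar K$ is the image of the Hill $78$--cap under a collineation.
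\end{lemma}

\Prf The first and third conditions each imply the second. So it suffices to show that a cap satisfying the second is transitive and is unique up to collineation.

As $4$ has order $6$ modulo $13$, we may take $V=GF(2^{12})$, with $K$ invariant under multiplication by the $39$th roots of unity. Then
$$K=\{x: x^{39}\in\{\beta_1,\dots,\beta_6\}\}$$
for six distinct $105$th roots of unity $\beta_i$. Put $s_n=\sum_i\beta_i^n=\sum_{x\in K}x^{39n}$, so that $s_{2n}=s_n^2$ and $s_{n+105}=s_n$. We have
\begin{align*}
39&=32+4+2+1,& 39\cdot5&=128+64+2+1,\\
39\cdot7&=256+16+1,& 39\cdot15&=512+64+8+1.
\end{align*}
So Lemma \ref{sum} gives $s_1=s_5=s_7=s_{15}=0$. Also $s_{23}=s_{128}=s_1^{128}=0$.

Let $e_1,\dots,e_6$ be the elementary symmetric functions of the $\beta_i$. Newton's identities give $e_1=0$, $s_3=e_3$, $0=s_5=e_2e_3+e_5$ and $0=s_7=e_3e_4$. If $e_3=0$ then $e_5=0$ and $\prod(X+\beta_i)$ is a square, which is impossible as the $\beta_i$ are distinct. Hence $e_4=0$ and
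$$\prod_i(X+\beta_i)=X^6+AX^4+BX^3+ABX+C,\qquad B\neq0,\quad C^{105}=1.$$
The recurrence $s_n=As_{n-2}+Bs_{n-3}+ABs_{n-5}+Cs_{n-6}$, with $s_3=B$ and $s_{2n}=s_n^2$, yields
\begin{gather*}
s_9=B^3+BC,\qquad s_{11}=ABC,\qquad s_{13}=A^2BC,\\
s_{15}=A^3BC+B^5+B^3C+BC^2,
\end{gather*}
and then, using $s_{15}=0$,
\begin{gather*}
s_{17}=AB^5+ABC^2,\qquad s_{19}=A^2B^5,\qquad s_{21}=A^3B^5+B^7+B^3C^2,\\
s_{23}=A^4B^5+AB^5C+ABC^3.
\end{gather*}
With $u=A^3/B^2$ and $w=C/B^2$, the equations $s_{15}=s_{23}=0$ become
\begin{equation}\label{uw}
uw+w^2+w+1=0,\qquad A(u+w+w^3)=0.
\end{equation}

Suppose that $A\neq0$. Eliminating $u$ gives $w^4+w+1=0$, so $w$ has order $15$ and $u=w(1+w)^2=w^9$. Now $s_{13}^8=s_{104}=s_{-1}=e_5/e_6=AB/C$, whence
$$1=A^{15}B^7C^9=u^5w^9B^{35}=w^{54}B^{35}.$$
Thus $B^{35}=w^6$, and $1=C^{105}=w^{105}B^{210}=w^{36}$. This contradicts the order of $w$.

Therefore $A=0$, and $w^2+w+1=0$ by (\ref{uw}). It follows that $K$ consists of the $x$ for which $x^{117}$ is one of the roots $y_1,y_2$ of $Y^2+BY+C$. The ratio $\rho=y_1/y_2$ satisfies $\rho+\rho^{-1}=w^{-1}$, so $\rho^2+\rho+1+\rho^{-1}+\rho^{-2}=0$ and $\rho$ has order $5$. After multiplying by an element of $GF(2^{12})^*$ we therefore have
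$$K=W\cup\eta W,$$
where $W$ is the group of $117$th roots of unity and $\eta$ has order $5$. The semilinear map $x\mapsto x^2$ preserves $W$ and permutes the four choices of $\eta$ cyclically, which proves uniqueness. Multiplication by $W$ is transitive on each of the two cosets and $x\mapsto\eta x^4$ interchanges them, so $\bar K$ is transitive.
\qed

\subsection{The case $k=56$}

Up to projectivity $PG(5,3)$ has a single $56$--cap, the {\em Hill $56$--cap}, and it is transitive and uniform \cite{H1}, \cite{H3}. The next lemma can be read off from the known order of its group, but Lemma \ref{sum} gives a direct proof.

\begin{lemma}\label{fiftysix}
The Hill $56$--cap is not co--transitive.
\end{lemma}

\Prf Otherwise $\bar G$ has an element of order $11$, since $m=308$. We may take $V=GF(3)\oplus GF(3^5)$, with the element acting as $(t,x)\mapsto(t,\zeta x)$ for some $\zeta$ of order $11$. Counting modulo $11$ shows that the unique fixed point $N=\langle(1,0)\rangle$ lies in $\bar K$, and that the hyperplane $t=0$ contains $11$ points of $\bar K$. The other $44$ points form four orbits, with representatives $(1,x_i)$, $1\leq i\leq 4$. Lemma \ref{sum}, applied to $tx^{11}=t\cdot x\cdot x\cdot x^9$, gives $\sum_i x_i^{11}=0$.

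Each $x_i^{11}$ is a $22$nd root of unity, say $\pm\zeta^{n_i}$. For $i\neq j$ we have $x_i^{11}\neq x_j^{11}$ because the orbits are distinct. Also $x_i^{11}\neq-x_j^{11}$, for otherwise $(1,x_i)$, $(1,-x_i)$ and $(1,0)$ would represent three collinear points of $\bar K$. So the $n_i$ are distinct modulo $11$, and we have a word of weight $4$ in the code $\{(a_n)\in GF(3)^{11}:\sum a_n\zeta^n=0\}$. But this is the ternary Golay code, of minimum weight $5$.
\qed

\subsection{The case $k=11$}

Here $c=1$, so no four points of $\bar K$ are coplanar and the points are the columns of a parity check matrix of a ternary $[11,6,5]$ code. Such a code is equivalent to the Golay code \cite{Pl}. Thus $\bar K$ is projectively unique; it is the {\em Coxeter cap}. Its group $M_{11}$ has orbits of lengths $11$ and $110$ on points (see \cite{CoK}), so it is transitive and co--transitive.

\bigskip
\noindent{\bf Proofs of the theorems.}
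Theorem \ref{B} follows from Lemma \ref{two}, Result \ref{list} and Lemma \ref{no430}, together with the uniqueness of the caps with $k=11$ and $k=56$.

A co--transitive cap is uniform, so it appears in Theorem \ref{B}. Hyperplane complements and the Coxeter cap are co--transitive. Lemmas \ref{ovoids} and \ref{hyper} determine the co--transitive ovoids and hyperovals, and Lemmas \ref{eleven} and \ref{fiftysix} exclude $k=78$ and $k=56$. This gives the list in Theorem \ref{A}.

Finally, hyperplane complements, the Coxeter cap and the Hill $56$--cap are transitive. The transitive caps in the other cases of Theorem \ref{B} are given by Lemma \ref{ovoids}, Result \ref{kor} and Lemma \ref{thirteen}. This proves Theorem \ref{C} and the last sentence of Theorem \ref{A}.
\qed

\begin{thebibliography}{99}

\bibitem{BS} B. Bagchi and N.S.N. Sastry, Even order inversive planes, generalized quadrangles and codes, {\em Geom. Dedicata} 22 (1987), 137--147.

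\bibitem{Bam} J. Bamberg, On the $430$--cap of $PG(6,4)$ having two intersection sizes with respect to hyperplanes, arXiv preprint.

\bibitem{Bar} A. Barlotti, Un'estensione del teorema di Segre--Kustaanheimo, {\em Boll. Un. Mat. Ital.} (3) 10 (1955), 498--506.

\bibitem{BVM} A.E. Brouwer and H. Van Maldeghem, {\em Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Cal} A.R. Calderbank, On uniformly packed $[n,n-k,4]$ codes over $GF(q)$ and a class of caps in $PG(k-1,q)$, {\em J. London Math. Soc.} (2) 26 (1982), 365--384.

\bibitem{CaK} A.R. Calderbank and W.M. Kantor, The geometry of two--weight codes, {\em Bull. London Math. Soc.} 18 (1986), 97--122.

\bibitem{CoK} A. Cossidente and O.H. King, Transitive and co--transitive caps, arXiv:math/0007177 (2000).

\bibitem{CLP} E. Croot, V.F. Lev and P.P. Pach, Progression--free sets in $\mathbb Z_4^n$ are exponentially small, {\em Ann. of Math.} 185 (2017), 331--337.

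\bibitem{Dem} P. Dembowski, {\em Finite Geometries}, Springer, 1968.

\bibitem{Di} L.E. Dickson, {\em Linear Groups with an Exposition of the Galois Field Theory}, Teubner, 1901.

\bibitem{EG} J.S. Ellenberg and D. Gijswijt, On large subsets of $\mathbb F_q^n$ with no three--term arithmetic progression, {\em Ann. of Math.} 185 (2017), 339--343.

\bibitem{Har} R.W. Hartley, Determination of the ternary collineation groups whose coefficients lie in the $GF(2^n)$, {\em Ann. of Math.} 27 (1925), 140--158.

\bibitem{H1} R. Hill, On the largest size of cap in $S_{5,3}$, {\em Atti Accad. Naz. Lincei Rend.} 54 (1973), 378--384.

\bibitem{H2} R. Hill, Caps and groups, in {\em Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973)}, Tomo II, Accad. Naz. Lincei, 1976, 389--394.

\bibitem{H3} R. Hill, Caps and codes, {\em Discrete Math.} 22 (1978), 111--137.

\bibitem{Hir} J.W.P. Hirschfeld, {\em Projective Geometries over Finite Fields}, 2nd ed., Oxford University Press, 1998.

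\bibitem{Ko} G. Korchm\'aros, Gruppi di collineazioni transitivi sui punti di una ovale [$(q+2)$--arco] di $S_{2,q}$, $q$ pari, {\em Atti Sem. Mat. Fis. Univ. Modena} 27 (1978), 89--105.

\bibitem{L} M.W. Liebeck, The affine permutation groups of rank three, {\em Proc. London Math. Soc.} (3) 54 (1987), 477--516.

\bibitem{Pan} G. Panella, Caratterizzazione delle quadriche di uno spazio (tridimensionale) lineare sopra un corpo finito, {\em Boll. Un. Mat. Ital.} (3) 10 (1955), 507--513.

\bibitem{Pl} V. Pless, On the uniqueness of the Golay codes, {\em J. Combin. Theory} 5 (1968), 215--228.

\bibitem{Ti} J. Tits, Ovo\"{\i}des et groupes de Suzuki, {\em Arch. Math.} 13 (1962), 187--198.

\bibitem{TW} N. Tzanakis and J. Wolfskill, The Diophantine equation $x^2=4q^{a/2}+4q+1$, with an application to coding theory, {\em J. Number Theory} 26 (1987), 96--116.

\bibitem{W} H.N. Ward, Weight polarization and divisibility, {\em Discrete Math.} 83 (1990), 315--326.

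\end{thebibliography}

\noindent{\it AMS Mathematics Subject Classification: Primary 51E22; Secondary 05E30, 20B25, 94B05}

\noindent{\it Keywords and Phrases: Caps, two--weight codes, collineation groups, polynomial method}

\end{document}
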